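\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\girth}{\operatorname{girth}}

\title{Strong Convergence for Randomly Labelled Ramanujan Graphs, with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a group $K$ of order $d\ge3$. Labelling the edges at each vertex of a $d$-regular graph by $K$ gives an action of $K*\mathbb Z/2$ on the directed edges. We take a prescribed sequence of graphs of large girth and choose only the labels at random. We show that the actions converge strongly to the regular representation if and only if the graphs are near-Ramanujan. This applies to the graphs of Lubotzky, Phillips and Sarnak.

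We also determine the typical spectral expansion of the zig-zag product of a prescribed outer graph of large girth with a connected non-bipartite Cayley graph. It equals the optimal value of Cohen, Cohen and Maor up to an explicit threshold in the outer eigenvalue, and is an explicit function of that eigenvalue beyond it. Finally, randomly oriented cubic Ramanujan graphs of large girth give closed hyperbolic surfaces with first eigenvalue tending to $1/4$.
\end{abstract}

\section{Introduction}

Let $G$ be a connected $d$-regular graph on $n$ vertices, with $d\ge3$, and put $q=d-1$. Call the adjacency eigenvalue $d$ trivial, and likewise $-d$ if $G$ is bipartite. Let $\lambda(G)$ be the largest absolute value of a nontrivial eigenvalue. The Alon--Boppana bound gives $\lambda(G)\ge2\sqrt q-o(1)$, and a sequence of graphs is \emph{near-Ramanujan} if $\lambda(G_n)\to2\sqrt q$. Friedman \cite{Fr} proved that random regular graphs are near-Ramanujan. Bordenave and Collins \cite{BC} proved that, for a graph built from random permutations, every polynomial in the permutations has asymptotically the same nontrivial norm as on the tree. This property is called \emph{strong convergence}; see \cite{Ma,vH} for its many uses.

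Strong convergence is a property of labelled graphs. The Ramanujan property ignores the labels, and controls only the radial polynomials. This raises the question of which graphs can be labelled so as to converge strongly, and in particular whether the arithmetic Ramanujan graphs of \cite{LPS,Mo} can be. We answer it for graphs of large girth, in the following model.

Let $K$ be a group of order $d$, and let $\Gamma=K*\langle j\rangle$, where $j^2=1$. Let $D$ be the set of \emph{darts}, or directed edges, of $G$, and $D_v$ the set of darts leaving $v$. A \emph{labelling} is a choice of bijections $\sigma_v\colon D_v\to K$. It makes $\Gamma$ act on $D$ on the right: $j$ reverses each dart, and
\[
e\cdot k=\sigma_v^{-1}\bigl(\sigma_v(e)k\bigr)\qquad(e\in D_v,\ k\in K).
\]
In a \emph{random labelling} the $\sigma_v$ are independent and uniform. For cyclic $K$ this is a random rotation system.

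Define $\pi$ on $\C^D$ by $(\pi(\gamma)f)(e)=f(e\gamma)$. Let $\cH_0$ be the orthogonal complement of the constants and, if $G$ is bipartite, of the function that is $\pm1$ according to the side a dart leaves. This subspace is invariant. Let $\pi_\infty$ be the right regular representation of $\Gamma$.

We say that graphs $G_n$, on $n$ vertices for infinitely many $n$, have \emph{large girth} if
\[
\girth(G_n)/(\log\log n)^2\to\infty .
\]

\begin{theorem}\label{th:main}
Let $G_n$ be connected $d$-regular graphs of large girth, randomly labelled. If they are near-Ramanujan, then with probability one
\begin{equation}\label{eq:strong}
\bigl\|\pi_n(x)|_{\cH_0}\bigr\|\to\|\pi_\infty(x)\|\qquad\text{for all }x\in\C[\Gamma].
\end{equation}
If they are not, then \eqref{eq:strong} fails for every choice of labellings.
\end{theorem}

The graphs of \cite{LPS,Mo} have girth of order $\log n$, so the theorem applies to them. Whether they converge strongly as Cayley graphs of their given generators is a different problem, which we do not solve.

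In the earlier theorems of this kind known to us, the graph is random or is constructed together with its labels. This is so in \cite{BC,CGTV}, in \cite{SW} for $\mathbb Z/3*\mathbb Z/2$, and in \cite{BJ} for free products of finite groups. The closest results on a fixed graph are those of Mohanty, O'Donnell and Paredes \cite{MOP} and O'Donnell and Wu \cite{OW} on random signings. There every edge weight has mean zero, and the spectrum of the graph plays no role.

Our second theorem shows how that spectrum enters. Let $H$ be a connected non-bipartite Cayley graph of $K$, with symmetric generating set $S$ of size $c$. Put $h=\sum_{s\in S}s$. The \emph{zig-zag product} of a labelled graph $G$ with $H$ has adjacency matrix $Z=\pi(hjh)$. We write $\lambda(Z)=\|Z|_{\cH_0}\|$. Reingold, Vadhan and Wigderson \cite{RVW} bounded $\lambda(Z)$ from above in terms of $\lambda(G)$ and $\lambda(H)$, for all labellings.

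Let $\eta_1,\dots,\eta_d$ be the eigenvalues of $H$. For $\xi>c^2$ set
\[
g(\xi)=\frac1d\sum_{i}\frac1{\xi-\eta_i^2},\qquad
z(\xi)=\sqrt{\xi^2-\frac{\xi}{g(\xi)}},\qquad
\nu(\xi)=\frac{\xi c^2-z(\xi)^2}{z(\xi)(\xi-c^2)},
\]
and let $\Lambda=\min z(\xi)$. Cohen, Cohen and Maor \cite{CCM} proved that the second eigenvalue of $Z$ is always at least $\Lambda-o(1)$, and that it is at most $\Lambda$ for some outer graph. Dogon and Maor \cite{DM} proved that the new spectral radius tends to $\Lambda$ when the outer graph is built from random permutations or matchings. Neither result gives the value for a given outer graph.

We shall see in Lemma~\ref{lm:psi} that $z$ has a unique minimizer $\xi_*$, and that $z(\xi^*)=c^2$ for a unique $\xi^*>\xi_*$. On $[\xi_*,\xi^*]$ the function $\nu+q/\nu$ increases from a value $\lambda_*\ge2\sqrt q$ to $d$. Define a continuous function $\Psi$ on $[0,d]$ by
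\[
\Psi(\lambda)=\begin{cases}\Lambda&\text{if }\lambda\le\lambda_*,\\
z(\xi)&\text{if }\lambda=\nu(\xi)+q/\nu(\xi),\ \ \xi\in[\xi_*,\xi^*].\end{cases}
\]

\begin{theorem}\label{th:zigzag}
Let $G_n$ be any connected $d$-regular graphs of large girth, randomly labelled. Then $\lambda(Z_n)-\Psi(\lambda(G_n))\to0$ in probability.
\end{theorem}

So the typical zig-zag product is asymptotically optimal exactly when $\limsup\lambda(G_n)\le\lambda_*$. The threshold $\lambda_*$ is strictly larger than $2\sqrt q$, unless all nontrivial eigenvalues of $H$ have the same absolute value.

When $d=3$ we have $\Gamma\cong\mathrm{PSL}_2(\mathbb Z)$, and a labelling gives a cyclic order at each vertex. Brooks and Makover \cite{BM} associate to such an oriented graph a cusped hyperbolic surface $S^O$, glued from ideal triangles, and its conformal compactification $S^C$. Shen and Wu \cite{SW} proved that $\lambda_1(S^C)\to1/4$ when both the graph and the orientation are random. The orientation alone is enough.

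\begin{corollary}\label{cr:surface}
Let $G_n$ be connected cubic near-Ramanujan graphs of large girth, randomly oriented. With probability one, the first Laplace eigenvalue of the closed hyperbolic surface $S^C_n$ tends to $1/4$.
\end{corollary}

Our method is a trace method for non-backtracking operators with matrix weights, as in \cite{BC,OW}. The weights now have a nonzero mean. We therefore take traces only over walks in which a centered weight occurs in every stretch of $m+1$ steps, for a fixed $m$. The discarded walks are controlled by $\lambda(G)$. To put them back we compare the inertia of Hermitian matrices, which avoids any estimate on the resolvent of a non-normal operator.

Section~2 explains why this is needed, and is not used later. Section~3 collects background. Section~4 proves the trace estimate, and Section~5 the comparison theorem. Sections~6, 7 and~8 prove Theorem~\ref{th:main}, Theorem~\ref{th:zigzag} and Corollary~\ref{cr:surface}. Section~9 contains some remarks.

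From now on $d$ and $K$ are fixed, and the $G_n$ are connected, $d$-regular, of large girth and randomly labelled. Constants may depend on any fixed data, but not on $n$. An event is \emph{overwhelmingly likely} if it fails with probability $O(n^{-A})$ for every $A$.

\section{Two Difficulties with the Trace Method}

Questions about $\pi(x)$ reduce to questions about operators
\[
W=\sum_{k\ne1}b_k\otimes\pi(jk)
\]
with matrix coefficients $b_k$. The powers of $W$ are sums over non-backtracking walks. For a random signing, a walk that uses some edge only once contributes nothing in expectation. Here $\E W=\bar b\otimes B$, where $\bar b$ is the average of the $b_k$ and $B$ is the non-backtracking matrix of $G$, so such walks do contribute. Bounding them in absolute value brings in the Perron eigenvalue $q$ of $B$, whereas we need the value $\sqrt q$ supplied by the Ramanujan property. This is the first difficulty.

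The natural remedy is to write $W=\E W+\widetilde W$, expand, and cut off runs of more than $m$ consecutive factors $\E W$. The resulting error is exponentially small in $m$. But the trace method bounds the resolvent of the truncated operator only by a quantity exponentially large in $m$, and a spectral radius need not survive a small perturbation. This is the second difficulty. We meet it in Section~5 by truncating in a way that keeps the underlying operator Hermitian.

\section{Background and Terminology}

We write $\rho$ for spectral radius, $\preceq$ for the order on Hermitian matrices, and $n_\pm$ for the numbers of positive and negative eigenvalues. If $y=\sum y_\gamma\gamma$ has $N\times N$ matrix coefficients, then $\pi(y)=\sum y_\gamma\otimes\pi(\gamma)$.

\subsection{The Non-Backtracking Matrix}

Put $K^\times=K\setminus\{1\}$ and
\[
J=\pi(j),\qquad P=\sum_{k\in K}\pi(k),\qquad B=J(P-I)=\sum_{k\in K^\times}\pi(jk).
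\]
These matrices do not depend on the labelling, and $B$ is the non-backtracking matrix. For $k\ne1$ we have $\E\,\pi(k)=(P-I)/q$. Define $\mu(G)\ge\sqrt q$ by
\[
\mu(G)+q/\mu(G)=\max\bigl(\lambda(G),2\sqrt q\bigr).
\]

\begin{lemma}\label{lm:B}
For each nontrivial eigenvalue $\lambda$ of $G$, the roots of $\zeta^2-\lambda\zeta+q$ are eigenvalues of $B|_{\cH_0}$. Moreover
\[
\|B^i|_{\cH_0}\|\le(1+iq)\mu(G)^i,\qquad \|PJP|_{\cH_0}\|=d\,\lambda(G).
\]
\end{lemma}

\begin{proof}
For an eigenvector of $G$ with eigenvalue $\lambda$, let $f(e)$ be its value at the tail of $e$. Then $Pf=df$ and $PJf=\lambda f$. If $\lambda$ is nontrivial, $f$ and $Jf$ span a plane invariant under $P$ and $J$. On it $Bf=qJf$ and $BJf=\lambda Jf-f$, so $B$ has characteristic polynomial $\zeta^2-\lambda\zeta+q$. Orthogonal eigenvectors give orthogonal planes. On the rest of $\cH_0$ we have $P=0$ and $B=-J$. The bound on $B^i$ follows by putting each $2\times2$ block in triangular form, since $\|B\|=q$. The last claim follows from $PJPf=d\lambda f$.
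\end{proof}

\subsection{Subcritical Weights}

For a word $w=k_1\cdots k_\ell$ over $K^\times$, put $\gamma_w=jk_1\cdots jk_\ell\in\Gamma$. Given $N\times N$ matrices $b_k$ for $k\in K^\times$, put
\[
b_w=b_{k_1}\cdots b_{k_\ell},\qquad \bar b=\frac1q\sum_kb_k,\qquad\tilde b_k=b_k-\bar b.
\]

\begin{definition}
The weights $b_k$ are \emph{subcritical} if $\sum_w\|b_w\|^2<\infty$, the sum being over all words.
\end{definition}

By Cauchy--Schwarz, $q^\ell\|\bar b^{\,\ell}\|^2\le\sum_{|w|=\ell}\|b_w\|^2$. Hence subcritical weights satisfy
\begin{equation}\label{eq:mean}
\sqrt q\,\rho(\bar b)<1 .
\end{equation}

\subsection{Three Standard Facts}

\begin{lemma}\label{lm:moore}
If a graph has $v$ vertices and girth at least $2r+1$, where $r\ge\max(1,\log v)$, then it has at most $v+(v\log v)/r$ edges.
\end{lemma}

\begin{proof}
We may assume that the average degree $\delta$ is at least $2$. The Moore bound for irregular graphs \cite{AHL} gives $(\delta-1)^r\le v$. So $\delta-2\le v^{1/r}-1\le(2\log v)/r$.
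\end{proof}

The next lemma is a form of Finner's inequality \cite{Fi}.

\begin{lemma}\label{lm:holder}
Let $f_1,f_2,\dots$ be finitely many nonnegative functions, each of some subset of finitely many variables with finite ranges. If each variable occurs in at least two of the functions, then $\sum\prod_af_a\le\prod_a\|f_a\|_2$. Here each norm is taken over the variables of $f_a$, with counting measure.
\end{lemma}

\begin{proof}
Sum over one variable. Apply Cauchy--Schwarz to two of the functions containing it, and bound each of the others containing it by its $\ell^2$ norm in that variable. Then use induction.
\end{proof}

\begin{lemma}\label{lm:inertia}
If $V$ is an invertible Hermitian matrix and $F$ is a matrix of the same size, then
\[
n_-(I+F^*VF)=n_+(V^{-1}+FF^*)-n_+(V).
\]
\end{lemma}

\begin{proof}
Count the negative eigenvalues of $\left(\begin{smallmatrix}I&F^*\\F&-V^{-1}\end{smallmatrix}\right)$ by taking the Schur complement of each diagonal block in turn.
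\end{proof}

\section{The Marked Trace}

Fix subcritical weights $b_k$ and an integer $m\ge0$. Set
\begin{equation}\label{eq:U}
U=\sum_{i=0}^m\ \sum_{k\in K^\times}\bar b^{\,i}\,\tilde b_k\otimes B^i\pi(jk).
\end{equation}
The following theorem makes no assumption on $\lambda(G_n)$.

\begin{theorem}\label{th:trace}
It is overwhelmingly likely that $\rho(U)<1$.
\end{theorem}

We shall bound $\E\Tr\bigl((U^sU^{s*})^p\bigr)$, where
\[
s=\lceil(\log\log n)^2\rceil,\qquad p=\lceil\log n\rceil,\qquad \ell=(m+1)s .
\]
For large $n$ the girth exceeds $2(\ell+1)$.

\subsection{The Coefficients}

A \emph{marking} of a word $w$ is a set of $s$ positions that contains the last position and meets every run of $m+1$ consecutive positions. Its \emph{value} is the ordered product of $\tilde b_k$ for each marked letter $k$ and $\bar b$ for each unmarked letter. Let $u_w$ be the sum of the values of all markings of $w$. Expanding each $B$ as $\sum_k\pi(jk)$ gives
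\[
U^s=\sum_{s\le|w|\le\ell}u_w\otimes\pi(\gamma_w).
\]

\begin{lemma}\label{lm:coeff}
\begin{enumerate}
\item The sum of $u_w$ over all choices of the letters in $m+1$ given consecutive positions, with the other letters fixed, is zero.
\item There are constants $C_0$ and $\alpha<1$ such that $\sum_w\|u_w\|^2\le C_0\alpha^{2s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every marking marks one of the given positions, and $\sum_k\tilde b_k=0$. This proves~(1).

Let $Y=\sum_wb_wb_w^*$, including the empty word. Then
\[
Y=I+\sum_kb_kYb_k^*=I+q\,\bar bY\bar b^*+\sum_k\tilde b_kY\tilde b_k^*.
\]
Substitute this identity into its own middle term $m$ times, and drop nonnegative terms. We get $Y\succeq I+\Phi(Y)$, where $\Phi$ is the positive map
\[
\Phi(X)=\sum_{i=0}^m\sum_kq^i\,\bar b^{\,i}\tilde b_k\,X\,\tilde b_k^*(\bar b^*)^i .
\]
Thus $\Phi(Y)\preceq\alpha^2Y$ with $\alpha^2=1-1/\|Y\|$.

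Now expand $\sum_wu_wYu_w^*$ over pairs of markings. If the two markings differ at some position, the sum over the letter in that position vanishes. The pairs of equal markings sum to $\Phi^s(Y)\preceq\alpha^{2s}Y$. Since $Y\succeq I$, taking traces proves~(2) with $C_0=\Tr Y$.
\end{proof}

\subsection{Hikes and Their Types}

By a \emph{path} we mean a non-backtracking sequence of darts $e_0,\dots,e_l$ with $s\le l\le\ell$. It makes $l$ \emph{turns}. The $i$-th turn is at the tail $v$ of $e_i$, and has \emph{label}
\[
\sigma_v(e_{i-1}j)^{-1}\sigma_v(e_i)\in K^\times .
\]
This label is uniform on $K^\times$ and depends only on $\sigma_v$. Let $w(\omega)$ be the word of labels of the path $\omega$. The $(e,f)$ block of $U^s$ is the sum of $u_{w(\omega)}$ over the paths from $e$ to $f$. Because of the girth, a path visits no vertex twice, and it is determined by its first and last darts.

Following \cite{MOP}, call $(\omega_1,\dots,\omega_{2p})$ a \emph{hike} if, for each $a$, the paths $\omega_{2a-1}$ and $\omega_{2a}$ end at the same dart, and $\omega_{2a}$ and $\omega_{2a+1}$ begin at the same dart. Indices are taken modulo $2p$. Then
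\begin{equation}\label{eq:hikes}
\Tr\bigl((U^sU^{s*})^p\bigr)=\sum_{\text{hikes}}\Tr\bigl(u_{w(\omega_1)}u_{w(\omega_2)}^*\cdots u_{w(\omega_{2p-1})}u_{w(\omega_{2p})}^*\bigr).
\end{equation}

Let $T$ be the union of the edges of a hike. It is connected and has at most $n_0=2p(\ell+1)+1$ vertices. Note that $\log n_0=O(\log\log n)$. By Lemma~\ref{lm:moore}, the cycle rank $|E_T|-|V_T|+1$ is at most some number
\[
\chi=1+O\bigl(n_0\log n_0/\girth(G_n)\bigr).
\]

Call a vertex of $T$ \emph{special} if it has degree at least $3$, or is an endpoint of the first or last dart of one of the paths. There are at most $4p$ vertices of the second kind, and they include all leaves. Since $\sum_v(\deg v-2)\le2\chi$, there are at most $2\chi+4p$ of the first kind. So there are at most $n_1=2\chi+8p$ special vertices, and the girth hypothesis gives
\begin{equation}\label{eq:small}
n_1\log n_0=O\left(\frac{ps(\log\log n)^2}{\girth(G_n)}+p\log\log n\right)=o(ps).
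\end{equation}

As in the analysis by types of Broder and Shamir \cite{BS} and Friedman \cite{Fr}, we suppress the other vertices, which have degree $2$. This leaves a multigraph with at most $2n_1$ edges. Each edge stands for a \emph{segment} of $T$. A path that meets an interior vertex of a segment turns at all the interior vertices of that segment.

The \emph{shape} of a hike is the isomorphism class of $T$ together with the $2p$ paths in it. It is determined by the multigraph, the lengths of the segments, and the $2p$ end darts of the paths. Hence there are $\exp(O(n_1\log n_0))$ shapes.

Call a hike \emph{good} if every segment used by only one path has at most $m$ interior vertices. This depends only on the shape.

\begin{lemma}\label{lm:good}
A hike that is not good contributes zero to the expectation of \eqref{eq:hikes}.
\end{lemma}

\begin{proof}
Some path has $m+1$ consecutive turns at vertices that no other path visits. Their labels are independent, uniform, and independent of all other labels in the hike. Apply Lemma~\ref{lm:coeff}(1).
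\end{proof}

\subsection{The Sum over One Shape}

\begin{lemma}\label{lm:shape}
For every labelling and every good shape, the terms of \eqref{eq:hikes} with that shape have total absolute value at most $n\,e^{O(n_1)}\alpha^{2ps}$.
\end{lemma}

\begin{proof}
Fix an abstract copy of $T$, and order its darts at each vertex. Each hike of the given shape comes from an embedding of $T$ in $G$. For such an embedding and a vertex $v$ of $T$, let $y_v$ list the elements $\sigma_v(e)^{-1}\sigma_v(e')$, where $e$ is the first dart of $T$ at $v$ and $e'$ runs over the others. Since $T$ is connected, the embedding is determined by the $y_v$ and the image of one dart. That image can be chosen in $dn$ ways. The words $w(\omega_a)$ are determined by the $y_v$.

Call $v$ \emph{shared} if it is not special and lies on at least two paths. As the shape is good, at most $n_1+2n_1m$ vertices are not shared. Fix $y_v$ at these vertices, in one of $e^{O(n_1)}$ ways.

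At a shared vertex, $y_v$ is a single element of $K^\times$, and a path through $v$ reads the label $y_v$ or $y_v^{-1}$. So $f_a=\|u_{w(\omega_a)}\|$ is a function of the $y_v$ at the shared vertices of $\omega_a$, and distinct values of these variables give distinct words. Lemma~\ref{lm:coeff}(2) gives $\|f_a\|_2^2\le C_0\alpha^{2s}$. Each variable occurs in at least two of the $f_a$. By Lemma~\ref{lm:holder}, $\sum\prod_af_a\le C_0^p\alpha^{2ps}$. Finally each term of \eqref{eq:hikes} is at most $N\prod_af_a$ in absolute value, and $p\le n_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trace}]
By Lemmas~\ref{lm:good} and~\ref{lm:shape} and equation~\eqref{eq:small},
\[
\E\,\rho(U)^{2ps}\le\E\Tr\bigl((U^sU^{s*})^p\bigr)\le n\,e^{o(ps)}\alpha^{2ps}.
\]
Since $ps/\log n\to\infty$, Markov's inequality proves the theorem.
\end{proof}

\section{A Comparison of Inertia}

In this section all operators are restricted to $\C^N\otimes\cH_0$. The algebras $M_N(\C[K])$ and $M_N(\C[\langle j\rangle])$ are finite-dimensional $C^*$-algebras. Positivity and invertibility in them pass to every representation, with uniform bounds.

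\begin{theorem}\label{th:compare}
Let $V\in M_N(\C[\langle j\rangle])$ be self-adjoint and invertible. Let $F\in M_N(\C[K])$, and write $FF^*=\sum_{k\in K}r_k\,k$. Assume that
\begin{enumerate}
\item[(a)] $V^{-1}+r_1=-tj$ for an invertible matrix $t$;
\item[(b)] $1+r_1^{1/2}Vr_1^{1/2}$ is positive definite;
\item[(c)] the weights $b_k=t^{-1}r_k$, $k\in K^\times$, are subcritical;
\item[(d)] $\limsup\mu(G_n)\,\rho(\bar b)<1$.
\end{enumerate}
Then for each $\epsilon>0$ it is overwhelmingly likely that $\pi(1+F^*VF)\succeq-\epsilon I$.
\end{theorem}

\begin{proof}
By (a), $t$ is Hermitian. So is the average $\bar r$ of the $r_k$ over $k\ne1$. Let
\[
L=-\pi(V^{-1}+FF^*)=t\otimes J-\sum_{k\ne1}r_k\otimes\pi(k),\qquad M=\bar b\otimes B.
\]
Then $L=\bar L-\Delta$, where
\[
\bar L=t\otimes J-\bar r\otimes(P-I)=(t\otimes J)(I-M),\qquad
\Delta=\sum_{k\ne1}(r_k-\bar r)\otimes\pi(k).
\]

By (d) and Lemma~\ref{lm:B}, there are constants $C$ and $\kappa<1$ with $\|M^i\|\le C\kappa^i$ for all $i$ and all large $n$. So $(t\otimes J)(I-\tau M)$ is Hermitian and invertible for $0\le\tau\le1$. Hence $\bar L$ has the same inertia as $t\otimes J$, and its inverse is bounded independently of $n$.

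Truncate this inverse to
\[
\cK=\sum_{i=0}^mM^i(t^{-1}\otimes J)=\sum_{i=0}^m\bar b^{\,i}t^{-1}\otimes B^iJ .
\]
Both $\bar b^{\,i}t^{-1}$ and $B^iJ$ are palindromic products of Hermitian matrices, so $\cK$ is Hermitian. Given a small $\delta>0$, we can fix $m$, independently of $n$, so that $\cK$ is invertible and $E=\cK^{-1}-\bar L$ has norm at most $\delta$. Then $\cK^{-1}$ has the same inertia as $\bar L$.

The product $\cK\Delta$ is the operator $U$ of \eqref{eq:U}, restricted to an invariant subspace. By (c) and Theorem~\ref{th:trace}, it is overwhelmingly likely that $\rho(\cK\Delta)<1$. In that event
\[
\cK^{-1}-\tau\Delta=\cK^{-1}(I-\tau\cK\Delta)
\]
is Hermitian and invertible for $0\le\tau\le1$. At $\tau=1$ it equals $L+E$. Therefore
\[
n_-(L+E)=n_-(t\otimes J).
\]

Let $V'=(\pi(V)^{-1}-E)^{-1}$. For small $\delta$ this is within $O(\delta)$ of $\pi(V)$ and has the same inertia. Applying Lemma~\ref{lm:inertia} twice, and then (b), we get
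\begin{align*}
n_-\bigl(I+\pi(F)^*V'\pi(F)\bigr)&=n_-(L+E)-n_+(\pi(V))\\
&=n_-(t\otimes J)-n_+(\pi(V))\\
&=n_-\bigl(\pi(1+r_1^{1/2}Vr_1^{1/2})\bigr)=0 .
\end{align*}
So $\pi(1+F^*VF)\succeq-O(\delta)I$, where the constant depends only on $V$ and $F$.
\end{proof}

\section{Finishing the Proof of Strong Convergence}

\subsection{Pencils}

A \emph{pencil} is a self-adjoint element $X=y+aj$, with $y\in M_N(\C[K])$ and $a\in M_N(\C)$. The next lemma uses the product formula for Green functions on a free product, in the same way as \cite{BC}.

\begin{lemma}\label{lm:pencil}
Let $X=y+aj$ be a pencil such that $a$ is invertible and $\pi_\infty(X)$ is positive and invertible. Then there are $V$ and $F$ satisfying (a), (b) and (c) of Theorem~\ref{th:compare}, with $F$ invertible and $F^*XF=1+F^*VF$.
\end{lemma}

\begin{proof}
Let $R=\pi_\infty(X)^{-1}$. Its $(\gamma,\gamma')$ block depends only on $\gamma^{-1}\gamma'$, and we call it $R_{\gamma^{-1}\gamma'}$. Let $\cC\subset\Gamma$ consist of the elements whose reduced word begins with $j$. Then
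\[
\Gamma=\cC\sqcup j\cC=K\sqcup\bigsqcup_{k\in K}k\cC .
\]
The only block of $\pi_\infty(X)$ joining $\cC$ to its complement is $a$, between $j$ and $1$. Let $Q$ be the $(j,j)$ block of the inverse of the compression of $\pi_\infty(X)$ to $\cC$. It is positive definite.

Put $r=\sum_{k\in K}R_k\,k$ and $r'=R_1+R_j\,j$. These are positive definite, as they give the compressions of $R$ to $K$ and to $\{1,j\}$. Taking Schur complements onto $K$, onto $\{1,j\}$ and onto $\{1\}$ gives
\[
r^{-1}=y-aQa,\qquad r'^{-1}=Q^{-1}+aj,\qquad R_1^{-1}=Q^{-1}-aQa .
\]
Set $F=r^{1/2}$ and
\[
V=aQa+aj=r'^{-1}-R_1^{-1}.
\]
Then $X=r^{-1}+V$, so $F^*XF=1+F^*VF$. Also $1+R_1^{1/2}VR_1^{1/2}=R_1^{1/2}r'^{-1}R_1^{1/2}$, which proves (b).

The coefficient of $j$ in $r'^{-1}r'=1$ gives $R_j=-QaR_1$, so $R_j$ is invertible. From $V=-r'^{-1}R_jR_1^{-1}j$ we get
\[
V^{-1}=-R_1R_j^{-1}R_1\,j-R_1 .
\]
This is (a), with $t=R_1R_j^{-1}R_1$. Hence $b_k=R_1^{-1}R_jR_1^{-1}R_k$.

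Suppose that $\gamma,\gamma'\ne1$ and that the last syllable of $\gamma$ and the first of $\gamma'$ lie in different free factors. Deleting the point $\gamma$ then disconnects $1$ from $\gamma\gamma'$. So the $(1,\gamma\gamma')$ block of the inverse of the compression to $\Gamma\setminus\{\gamma\}$ is zero. That block equals $R_{\gamma\gamma'}-R_\gamma R_1^{-1}R_{\gamma'}$. By induction, $R_{\gamma_w}=R_1b_w$. The blocks in one row of the bounded operator $R$ are square summable, which proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Suppose that the $G_n$ are near-Ramanujan. Then $\mu(G_n)\to\sqrt q$, so by \eqref{eq:mean} condition (d) follows from (c). Apply Lemma~\ref{lm:pencil}, Theorem~\ref{th:compare} and the Borel--Cantelli lemma to a countable dense set of the pencils in Lemma~\ref{lm:pencil}, of all sizes. These are dense among the pencils with $\pi_\infty(X)\succeq0$. So with probability one, every pencil with $\pi_\infty(X)\succeq0$ satisfies $\pi_n(X)\succeq-o(1)I$ on $\C^N\otimes\cH_0$.

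We now use Pisier's linearization argument \cite{Pi}. Consider the $C^*$-algebra of bounded sequences of operators on the spaces $\cH_0$, modulo the sequences tending to zero in norm. Represent it faithfully on a Hilbert space. We have shown that
\[
\pi_\infty(\gamma)\mapsto(\pi_n(\gamma)|_{\cH_0})_n,\qquad\gamma\in K\cup\{j\},
\]
is a unital completely positive map on the span of these elements. By Arveson's theorem it extends to such a map on the $C^*$-algebra generated by $\pi_\infty(\Gamma)$. The generators are unitaries with unitary images, so they lie in the multiplicative domain (see \cite{Pa} for both facts). The extension is therefore a $*$-homomorphism. Hence
\begin{equation}\label{eq:upper}
\limsup\bigl\|\pi_n(x)|_{\C^N\otimes\cH_0}\bigr\|\le\|\pi_\infty(x)\|
\qquad\text{for all $N$ and all }x\in M_N(\C[\Gamma]).
\end{equation}

For the lower bound, take a finitely supported unit vector on $\Gamma$ that nearly attains $\|\pi_\infty(x)\|$. As the girth tends to infinity, it can be copied onto the darts near any dart of $G_n$. Its component orthogonal to $\cH_0$ has norm $O(n^{-1/2})$. This proves \eqref{eq:strong}.

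Conversely, let $x=(\sum_kk)\,j\,(\sum_kk)$, with both sums over $K$. By Lemma~\ref{lm:B}, $\|\pi_n(x)|_{\cH_0}\|=d\,\lambda(G_n)$ for every labelling. The same computation on the tree gives $\|\pi_\infty(x)\|=2d\sqrt q$. So \eqref{eq:strong} forces $\lambda(G_n)\to2\sqrt q$. \qed

\section{The Zig-Zag Product}

\subsection{The Weights}

Fix $\xi>c^2$, and write $g$, $z$, $\nu$ for their values at $\xi$. Put $\theta=z/\xi$ and $y=h^2/z$. The coefficient of the identity in $(\xi-h^2)^{-1}$ is $g$. Splitting closed walks in $H^2$ at their returns to the identity gives
\begin{equation}\label{eq:theta}
\theta^2=1-\frac1{\xi g}=\sum_{i\ge1}a_i\,\xi^{-i},\qquad a_i\ge0,\quad a_1=c,
\end{equation}
where $a_i$ counts the walks that first return at step $i$. So $0<\theta<1$, and $\theta$ decreases in $\xi$. Define $b\in\C[K]$ by
\begin{equation}\label{eq:b}
b=(y-\theta)(1-\theta y)^{-1}=\frac1\theta\left(\frac{(\xi-h^2)^{-1}}{g}-1\right).
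\end{equation}
The two expressions agree by \eqref{eq:theta}. The second shows that $b=\sum_{k\ne1}b_k\,k$ with $b_k\ge0$. The first, in the trivial representation, shows that
\begin{equation}\label{eq:nu}
q\bar b=\sum_kb_k=\frac{y_0-\theta}{1-\theta y_0}=\nu,\qquad\text{where }y_0=c^2/z .
\end{equation}

\begin{lemma}\label{lm:psi}
The function $z$ has a unique minimizer $\xi_*$, and $\Lambda<c^2$. For $\xi>\xi_*$ it is strictly increasing and unbounded, and the weights $b_k$ are subcritical. On $[\xi_*,\xi^*]$ the function $\nu$ decreases strictly to $1$. Finally $\nu(\xi_*)\le\sqrt q$, with equality if and only if all nontrivial eigenvalues of $H$ have the same absolute value.
\end{lemma}

\begin{proof}
By \eqref{eq:b}, $\sum_kb_k^2=\theta^{-2}(-g'/g^2-1)$. Differentiating $z^2=\xi^2-\xi/g$ gives
\[
(z^2)'=\xi\theta^2\Bigl(1-\sum_kb_k^2\Bigr).
\]
By \eqref{eq:theta}, $z^2=c\xi+a_2+a_3/\xi+\cdots$ is convex and unbounded. Since $H$ is connected and non-bipartite, $c^2$ is a simple eigenvalue of $H^2$. So as $\xi\downarrow c^2$ we have $z\to c^2$ and $b_k\to1$ for each $k\ne1$, and $(z^2)'$ is negative there because $q>1$. Thus $z^2$ is not affine, and so it is strictly convex. It has a unique minimizer, at which $\sum b_k^2=1$ and beyond which $\sum b_k^2<1$. For scalar weights the last inequality is subcriticality.

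On $[\xi_*,\xi^*]$ we have $y_0\ge1$ and $\theta y_0=c^2/\xi<1$. There the fraction in \eqref{eq:nu} is strictly increasing in $y_0$ and nondecreasing in $\theta$. Both decrease with $\xi$, and $y_0=1$ at $\xi^*$. So $\nu$ decreases strictly to $1$.

By Cauchy--Schwarz $\nu(\xi_*)\le\sqrt q$, with equality if and only if the $b_k$ are all equal. By \eqref{eq:b}, this happens exactly when $h^2$ acts as a scalar on the functions of mean zero on $K$.
\end{proof}

This justifies the definition of $\Psi$. To prove Theorem~\ref{th:zigzag} we may pass to subsequences, and so we assume that $\lambda(G_n)\to\lambda$.

\subsection{The Upper Bound}

If $\lambda=d$, the bound $\lambda(Z)\le c^2=\Psi(d)$ is trivial. Otherwise take any $\xi\in(\xi_*,\xi^*)$ with $\nu+q/\nu>\lambda$. Let
\[
V=\theta-j,\qquad F=h\,(z-\theta h^2)^{-1/2},
\]
noting that $z-\theta h^2=\theta(\xi-h^2)$ is positive definite. Then
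\[
1+F^*VF=(z-\theta h^2)^{-1/2}\,(z-hjh)\,(z-\theta h^2)^{-1/2}.
\]

We check the hypotheses of Theorem~\ref{th:compare}. We have
\[
FF^*=y(1-\theta y)^{-1}=\frac{b+\theta}{1-\theta^2},\qquad V^{-1}=-\frac{\theta+j}{1-\theta^2}.
\]
So $r_1=\theta/(1-\theta^2)$, condition (a) holds with $t=1/(1-\theta^2)$, and the weights are the $b_k$ of \eqref{eq:b}. Condition (b) holds because $1+r_1V=(1-\theta j)/(1-\theta^2)$. Condition (c) is in Lemma~\ref{lm:psi}. Condition (d) says that $\lim\mu(G_n)<q/\nu$, which holds by the choice of $\xi$ and since $\nu<\sqrt q$.

Hence it is overwhelmingly likely that $Z\preceq(z+\epsilon)I$ on $\cH_0$. Replacing $j$ by $-j$ changes only the signs of $t$ and the $b_k$, and gives the same bound for $-Z$. Now let $z$ decrease to $\Psi(\lambda)$.

\subsection{The Lower Bound}

If $\lambda\le\lambda_*$, the bound $\lambda(Z)\ge\Lambda-o(1)$ is the theorem of \cite{CCM} quoted in the introduction. Suppose that $\lambda>\lambda_*$, and choose $\xi\in(\xi_*,\xi^*]$ with $\nu+q/\nu=\lambda$. We construct an approximate eigenvector by a second moment argument of Kesten--Stigum type \cite{KS,BLM}.

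Passing to a subsequence, we may assume that $\lambda(G_n)$ itself is an eigenvalue of $G_n$; the case of $-\lambda(G_n)$ is the same with $-j$ for $j$. By Lemma~\ref{lm:B}, $B$ has a real unit eigenvector $\phi\in\cH_0$ with eigenvalue $\mu_n\to q/\nu=1/\bar b$. For $i$ less than half the girth, the rows of $B^i$ have norm $q^{i/2}$, so $\|\phi\|_\infty\le(\sqrt q/\mu_n)^i$. Since $q/\nu>\sqrt q$, we get $\|\phi\|_\infty\to0$.

Let $W=J\pi(b)$, $\widetilde W=W-\bar bB$ and $\beta=\sum b_k^2<1$. Fix $i$, and put $\psi=W^i\phi\in\cH_0$. Then
\[
(W-I)\psi=W^i\widetilde W\phi+o(1)\qquad\text{in norm.}
\]
Each entry of $W^i\widetilde W\phi$ is a sum over the non-backtracking walks from one dart with $i+1$ turns. A walk with labels $k_1,\dots,k_{i+1}$ and last dart $f$ contributes $b_{k_1}\cdots b_{k_i}\tilde b_{k_{i+1}}\phi(f)$, whose second moment is at most $(\beta/q)^{i+1}\phi(f)^2$. Two such terms are uncorrelated unless their last turns are at the same vertex, and only $q$ walks share a last vertex. Each dart is the end of $q^{i+1}$ walks. Therefore
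\[
\E\|W^i\widetilde W\phi\|^2\le q\beta^{i+1}.
\]

Next, $\langle\psi,\phi\rangle$ has mean $(\bar b\mu_n)^i\to1$. It is a sum over walks with $i$ turns, and walks with no common vertex give independent terms. Each walk meets boundedly many others, so the variance is $O(\|\phi\|_\infty^2)=o(1)$. Thus, given $\epsilon>0$, we can fix $i$ so that for large $n$, with probability at least $1-\epsilon$,
\[
\|\psi\|\ge1/2\qquad\text{and}\qquad\|(I-W)\psi\|\le\epsilon .
\]

By \eqref{eq:b} we have $(1-jb)(1-\theta y)=(1+\theta j)(1-jy)$. So $\psi'=\pi(1-\theta y)^{-1}\psi$ has norm bounded below, and $z\psi'-J\pi(h^2)\psi'$ has norm $O(\epsilon)$. For small $\epsilon$ it follows that $\pi(h)\psi'$ has norm bounded below, and that $(z-Z)\pi(h)\psi'$ has norm $O(\epsilon)$. Hence $Z|_{\cH_0}$ has an eigenvalue within $O(\epsilon)$ of $z=\Psi(\lambda)$. This completes the proof of Theorem~\ref{th:zigzag}. \qed

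\section{Surfaces}

We now prove Corollary~\ref{cr:surface}. The passage from strong convergence to a spectral gap is due to Hide and Magee \cite{HM}. Since the modular group has torsion and a cusp, we give a short proof, using the heat kernel as in \cite{vH}.

The surface $S^O$ is the cover of $\Gamma\backslash\mathbb H$ defined by the action on $D$ \cite[Section~2]{SW}. Its functions are the maps $f\colon\mathbb H\to\C^D$ with $f(\gamma\zeta)=\pi(\gamma)f(\zeta)$. Those with values orthogonal to $\cH_0$ come from a connected quotient of $\Gamma(2)\backslash\mathbb H$, which has no spectrum in $(0,1/4)$ \cite{Hux}. So consider those with values in $\cH_0$.

Fix $Y>1$, and let $\mathcal F_Y$ be the part of the standard fundamental domain below height $Y$. The compression of the heat operator $e^{-\Delta}$ to $L^2(\mathcal F_Y)\otimes\cH_0$ has the form $\sum_\gamma A_\gamma\otimes\pi(\gamma)$. The $A_\gamma$ are compact and independent of $n$, and $\sum\|A_\gamma\|<\infty$ by the Gaussian decay of the heat kernel. With $\pi_\infty$ in place of $\pi$, this sum is a compression of the heat operator on $\mathbb H$, so it has norm at most $e^{-1/4}$. Approximating by finite sums of finite rank operators and using \eqref{eq:upper}, we see that for $\pi_n$ its norm is at most $e^{-1/4}+o(1)$. By Jensen's inequality, every $f$ supported below height $Y$ satisfies
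\[
\|\nabla f\|^2\ge(1/4-o(1))\|f\|^2 .
\]

Every $f$ supported above height $1$ satisfies $\|\nabla f\|^2\ge\frac14\|f\|^2$, by Hardy's inequality in the vertical direction. Let $\varphi$ rise from $0$ at height $1$ to $\pi/2$ at height $Y$, linearly in the logarithm of the height, and be constant above and below. For any $f$,
\[
\|\nabla f\|^2\ge\|\nabla(f\cos\varphi)\|^2+\|\nabla(f\sin\varphi)\|^2-\Bigl(\frac{\pi}{2\log Y}\Bigr)^2\|f\|^2 .
\]
As $Y$ is arbitrary, the Rayleigh quotient of every function of mean zero on $S^O$ is at least $1/4-o(1)$.

There are at most $3n/\girth(G_n)$ cusps, so the genus tends to infinity. In genus at least $2$, the eigenvalue $\lambda_1(S^C)$ is at least the infimum of these Rayleigh quotients \cite[Section~2.2]{SW}. Huber's bound \cite{Hub} gives $\lambda_1(S^C)\le1/4+o(1)$ as the genus grows. \qed

\section{Closing Remarks}

\paragraph{The girth hypothesis:}
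Some local hypothesis is needed. If a graph has two cycles within a bounded distance, both of bounded length, then some dart has a non-amenable stabilizer with short generators, and \eqref{eq:strong} fails. Our hypothesis also excludes isolated short cycles, so our theorems do not contain those of \cite{SW,DM} on random graphs. We expect that it suffices, as in \cite{MOP}, to have at most one cycle in each ball of radius much larger than $(\log\log n)^2$.

\paragraph{Other labellings:}
Our labels are independent from vertex to vertex. A proper edge colouring, or a presentation of $G$ as a Schreier graph of a free group, imposes a constraint on every edge. We do not know whether every near-Ramanujan sequence of large girth has a strongly convergent labelling of that kind.

\paragraph{A threshold for surfaces:}
Theorem~\ref{th:zigzag} suggests that Corollary~\ref{cr:surface} remains true when $\lambda(G_n)$ is slightly larger than $2\sqrt2$. We have not proved this.

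\end{document}
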